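\documentclass{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ID}{\mathrm{id}}
\newcommand{\INF}{{}^\infty}
\newcommand{\Syn}{\mathrm{Syn}}

\begin{document}
\begin{frontmatter}

\title{A Short Proof that Split Epicness of Block Maps is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Salo and T\"orm\"a proved that one can decide whether a block map between sofic shifts has a right inverse that is a block map, and that when the domain is of finite type, such an inverse exists exactly when the strong periodic point condition holds. We give a short, self-contained proof of both statements. It uses neither Ramsey's theorem nor the Marker Lemma. Every configuration is cut into pieces of bounded length near the local minima of the lexicographic order, and the inverse is obtained by substituting a fixed word for each piece.
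\end{abstract}

\end{frontmatter}

\section{Introduction}

A surjective block map gives every configuration a preimage, and it is natural to ask whether a preimage can be chosen by a local rule. When it can, the map is called split epic, and the rule is called a section. A proposed section is easy to verify, so the difficulty lies in knowing when to stop looking for one. Salo and T\"orm\"a \cite[Theorem~1]{SaTo15} settled this for arbitrary sofic shifts by bounding the radius that a section needs, and for domains of finite type they characterized split epicness in terms of eventually periodic points. The purpose of this article is to reprove that theorem, in full, more simply.

The original proof combines the Marker Lemma with Ramsey's theorem to obtain a second marker lemma, which locates pumpable words. A configuration then splits into short words, periodic words of unbounded or infinite length, and pumpable words. These receive their preimages in three rounds, the last of which reconciles the choices made in the first two.

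In Section~\ref{sec:Prelims}, we replace this machinery by one application of the pigeonhole principle and a one-line definition of markers. The Marker Lemma keeps markers apart, at the price of unbounded gaps in periodic regions. We make the opposite trade: the gaps are always bounded, and markers may be close together, which happens only at whole multiples of a local period. As a result, all configurations are built from one finite set of tiles, and neither long periodic regions nor their ends need a construction of their own. In Section~\ref{sec:SplitEpi}, we prove both halves of the theorem by choosing one preimage for each tile, independently of its neighbors.

Two ideas are taken directly from \cite{SaTo15}: recording the syntactic classes of all preimages of a word, and pumping a configuration before applying a section to it. Attaching absorbed monoid elements to positions, and reading a word as a sequence of triples, comes from the delay theorem of finite semigroup theory \cite{St85,Ti87}; see \cite{PlZe17} for a recent account. Local extrema are used as cut points in data compression \cite{BjBlGu10}. Related decidability results, also based on pumping, concern the existence of block maps between transitive sofic shifts \cite{Kr11}, where triples consisting of a word and two periods appear as well, and local algorithms on labeled paths \cite{Ba19}. The theorem itself is restated and applied to cellular automata in \cite{Sa22}, but we know of no earlier proof of it other than the original one.

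\section{Definitions and Notation}
\label{sec:Defs}

We mostly keep the notation of \cite{SaTo15}, and refer to \cite{LiMa95} for the basics of subshifts, subshifts of finite type (SFTs), sofic shifts and block maps.

Words are indexed from $0$, and $x_{[i,j)}$ stands for $x_i \cdots x_{j-1}$. A number $d \geq 1$ is a \emph{period} of a word $W$ if $W_t = W_{t+d}$ whenever both sides are defined. The \emph{powers} of a word $u$ are the words $u^t$ with $t \geq 0$. In the configuration $\INF u . w v \INF$, coordinate $0$ is immediately to the right of the dot. The shift is $\sigma(x)_i = x_{i+1}$.

A block map $f : X \to Y$ has \emph{radius} $r$ if $f(x)_0$ is determined by $x_{[-r,r]}$. A block map of radius $0$ is a \emph{symbol map}, and we apply it to words letter by letter. A \emph{section} of $f$ is a block map $g : Y \to X$ with $f \circ g = \ID_Y$, and $f$ is \emph{split epic} if it has one. An \emph{edge shift} is the set of bi-infinite paths in a finite directed graph where every vertex has an incoming and an outgoing edge. Passing to a higher block presentation of $X$ effectively turns $f$ into a symbol map, and if $X$ is an SFT, it can be made an edge shift at the same time \cite[Sections~1.5 and~2.3]{LiMa95}.

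A \emph{congruence} is an equivalence relation on words that is compatible with concatenation. The language of a subshift $X$ is $\B(X)$, and its \emph{syntactic congruence} is defined by $z \sim_X z'$ if $c z c' \in \B(X) \Leftrightarrow c z' c' \in \B(X)$ for all words $c, c'$. The class of $z$ is $(z)_X$, and the classes form the monoid $\Syn(X)$, which is finite and computable when $X$ is sofic. For nonempty words with $z_i \sim_X z'_i$ for all $i \in \Z$, we have
\begin{equation}
\label{eq:Replace}
\cdots z_{-1} z_0 z_1 \cdots \in X \quad \Longrightarrow \quad \cdots z'_{-1} z'_0 z'_1 \cdots \in X,
\end{equation}
because $z'_{-j} \cdots z'_j \sim_X z_{-j} \cdots z_j \in \B(X)$ for every $j$.

\section{Preliminary Results}
\label{sec:Prelims}

This section concerns only words and full shifts. Fix an alphabet $R$ and a congruence $\equiv$ on $R^*$ with at most $k$ classes, and let
\[ K = k^2, \qquad n = K^2, \qquad D = n |R|^n. \]

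\begin{definition}
A \emph{tile} is a triple $(u,w,v)$ of nonempty words over $R$, with $|u|, |v| \leq K$, that is of at least one of the following kinds:
\begin{itemize}
\item \emph{periodic}: $u = v$, and $w$ is a power of $u$;
\item \emph{elastic}: $u^m w v^m \equiv w$ for arbitrarily large $m$.
\end{itemize}
A \emph{tiling} of $y \in R^\Z$ consists of integers $\cdots < c_0 < c_1 < \cdots$, called \emph{cuts}, and words $u_i$, called their \emph{labels}, such that $\tau_i = (u_i, y_{[c_i,c_{i+1})}, u_{i+1})$ is a tile for every $i \in \Z$. We say that $\tau_i$ \emph{covers} the coordinates in $[c_i, c_{i+1})$.
\end{definition}

The labels are only annotations, and occupy no coordinates of $y$. Our goal is to tile every configuration by a local rule. We first choose a cut and a label inside each word of length $n$.

\begin{lemma}
\label{lem:Window}
For every $W \in R^n$, there are a prefix $ab$ of $W$ with $b$ nonempty, and a word $u$ with $1 \leq |u| \leq K$, such that
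\begin{enumerate}
\item[(i)] $a u^s \equiv a$ and $u^s b \equiv b$ for some $s \geq 1$, and
\item[(ii)] if $W$ has a period $d < |ab|$, then $a$ and $W_{[0,d)}$ are powers of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the least period of $W$. Put $q = p$ if $p < K$, and $q = 1$ otherwise. For $0 \leq i \leq K$, write $W_{[0,Kq)} = a_i b_i$ with $|a_i| = iq$. There are at most $K$ pairs of classes, so $a_i \equiv a_j$ and $b_i \equiv b_j$ for some $i < j$. Let $a = a_i$, $b = b_i$ and $e = W_{[iq,jq)}$. Then
\[ a e = a_j \equiv a \qquad \mbox{and} \qquad e b \equiv e b_j = b. \]

If $p \geq K$, take $u = e$. Then (i) holds, and (ii) is vacuous since $|ab| = K$.

If $p < K$, take $u = W_{[0,p)}$. Then $a$ and $e$ are powers of $u$, which gives (i). A period $d < Kp$ of $W$ satisfies $d + p \leq n$, so $W_{[d,d+p)} = u$. Thus $\INF u . u \INF$ agrees with its shift by $d$ on $p$ consecutive coordinates, and hence everywhere. It follows that $\gcd(d,p)$ is a period of $W$. Since $p$ is the least one, it divides $d$, which gives (ii).
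\end{proof}

\begin{lemma}[Tiling Lemma]
\label{lem:Tiling}
One can assign a tiling to every $y \in R^\Z$ so that the tile covering a coordinate $t$, and the position of $t$ within it, depend only on the word $y_{[t-3D,t+3D]}$.
\end{lemma}

\begin{proof}
Fix a choice of $(a,b,u)$ in Lemma~\ref{lem:Window} for each word of $R^n$, and order $R^n$ lexicographically. Write $W^i = y_{[i,i+n)}$, and call $i$ a \emph{marker} if
\[ W^i \leq W^j \quad \mbox{whenever} \quad |i - j| \leq n. \]
From a coordinate that is not a marker, we can move by at most $n$ and strictly decrease $W^i$. This can be done at most $|R|^n - 1$ times in a row, so every coordinate is within distance $D - n$ of a marker.

For each marker $i$, place a cut with label $u$ at $i + |a|$, where $(a,b,u)$ is the choice for $W^i$. To see that this is a tiling, let $j = i + d$ be the next marker, let $(a',b',u')$ be the choice for $W^j$, and let $w = y_{[i+|a|,\,j+|a'|)}$.
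\begin{itemize}
\item If $d \geq |ab|$, then $w = b z a'$ for some word $z$. By (i), we have $u^s b \equiv b$ and $a' (u')^{s'} \equiv a'$ for some $s, s' \geq 1$. Hence $u^m w (u')^m \equiv w$ for all multiples $m$ of $ss'$, and $(u,w,u')$ is elastic.
\item If $d < |ab|$, then $d < n$, so $W^i \leq W^j \leq W^i$. Thus $W^i = W^j$, this word has period $d$, and $a' = a$, $u' = u$. By (ii), both $a$ and $aw = y_{[i,j)} a$ are powers of $u$. Then so is $w$, and $(u,w,u')$ is periodic.
\end{itemize}
In both cases $w$ is nonempty, so the cuts come in the same order as their markers.

Finally, a marker within $D - n$ of $t - D$ has its cut to the left of $t$, and a marker within $D - n$ of $t + D$ has its cut to the right of $t$. So the tile covering $t$ comes from two consecutive markers in $[t - 2D + n, t + 2D - n]$. The markers $i$ in this interval and their words $W^i$ can be read from $y_{[t-2D,t+2D+n]}$, and $n \leq D$.
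\end{proof}

\begin{example}
Elastic tiles alone would not suffice. Let the classes of $\equiv$ be the words of length $0$, of length $1$, and of length at least $2$. A local rule that tiles $\INF 0 \INF$ must cut it at every coordinate, and no tile $(u,0,v)$ is elastic.
\end{example}

\section{Split Epicness}
\label{sec:SplitEpi}

We now apply the tilings to a block map $f : X \to Y$ between sofic shifts $X \subset S^\Z$ and $Y \subset R^\Z$. The following condition is from \cite{SaTo15}.

\begin{definition}
\label{def:SPP}
Let $\mathcal{P}_p(Y)$ be the set of words $u$ with $1 \leq |u| \leq p$ and $\INF u \INF \in Y$. The \emph{strong $p$-periodic point condition} asks for a length-preserving map $G : \mathcal{P}_p(Y) \to \B(X)$ such that every point $\INF u . w v \INF \in Y$ with $u, v \in \mathcal{P}_p(Y)$ has an $f$-preimage
\begin{equation}
\label{eq:SPP}
\INF G(u) w' . w'' w''' G(v) \INF \in X,
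\end{equation}
where $|w''| = |w|$, and $|w'|$ and $|w'''|$ are multiples of $|u|$ and $|v|$, respectively. If this holds for every $p$, then $f$ satisfies the \emph{strong periodic point condition}.
\end{definition}

Taking $w = v = u$ and looking at the left tail of \eqref{eq:SPP}, we see that the point $x^u = \INF G(u) . G(u) \INF$ lies in $X$ and maps to $\INF u . u \INF$. Choosing $G$ thus amounts to choosing points $x^u \in X$ fixed by $\sigma^{|u|}$, and \eqref{eq:SPP} describes the points that are left asymptotic to $x^u$ and right asymptotic to $\sigma^{-|w|}(x^v)$. Therefore the condition, like split epicness, is unaffected by recoding $X$. From now on we assume that $f$ is a symbol map, and that $X$ is an edge shift whenever it is assumed to be an SFT.

For $w \in R^*$, let $H(w) = \{ (z)_X \;|\; z \in S^*, f(z) = w \}$, and define
\[ w \equiv w' \quad \Longleftrightarrow \quad w \sim_Y w' \mbox{ and } H(w) = H(w'). \]
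Since $H(ww') = H(w) H(w')$, this is a congruence, and it has at most $k = |\Syn(Y)| \cdot 2^{|\Syn(X)|}$ classes. By the definition of $H$,
\begin{equation}
\label{eq:Shrink}
f(z) \equiv w \quad \Longrightarrow \quad f(z') = w \mbox{ for some } z' \sim_X z.
\end{equation}

Apply the Tiling Lemma to this congruence, and let $T$ be the set of tiles that occur in the tilings of points of $Y$. A \emph{lift} is a map $\Phi : T \to S^+$ such that $f(\Phi(u,w,v)) = w$ for all $(u,w,v) \in T$, and $\cdots \Phi(\tau_{-1}) \Phi(\tau_0) \Phi(\tau_1) \cdots \in X$ whenever $(\tau_i)_{i \in \Z}$ is the sequence of tiles of a point of $Y$. Every lift gives a section of radius $3D$: write $\Phi(\tau_i)$ on the coordinates covered by $\tau_i$.

To construct lifts, we stretch the tiles. Given $r \geq 1$ and a tile $\tau = (u,w,v)$, let $\hat\tau = w$ if $\tau$ is periodic. Otherwise let $\hat\tau = u^m w v^m$, for the least $m \geq r$ such that $u^m w v^m \equiv w$. In both cases, $\hat\tau \equiv w$.

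\begin{lemma}
\label{lem:Stretch}
Let $\tau_i = (u_i, w_i, u_{i+1})$, $i \in \Z$, be the tiles of a point $y \in Y$. Then $\hat y = \cdots \hat\tau_{-1} . \hat\tau_0 \hat\tau_1 \cdots$ lies in $Y$, and in it, each factor $\hat\tau_i$ is preceded by $u_i^r$ and followed by $u_{i+1}^r$. Moreover, $u_i \in \mathcal{P}_K(Y)$ for all $i$.
\end{lemma}

\begin{proof}
We have $\hat y \in Y$ by \eqref{eq:Replace} applied to $Y$. Consider the tiles $\tau_{i+1}, \tau_{i+2}, \ldots$ in order. As long as they are periodic, they contribute powers of $u_{i+1}$ and pass on the label $u_{i+1}$. The first one that is not periodic, if there is one, contributes a word beginning with $u_{i+1}^r$. Hence $\hat\tau_i$ is followed by $u_{i+1}^r$, and the left side is symmetric. As $r$ is arbitrary, all powers of $u_i$ are in $\B(Y)$, which proves the last claim.
\end{proof}

\begin{theorem}[Theorem~1 of \cite{SaTo15}]
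\label{thm:Main}
There is an algorithm that, given sofic shifts $X$ and $Y$ and a block map $f : X \to Y$, decides whether $f$ is split epic. When $X$ is an SFT, the map $f$ is split epic if and only if it satisfies the strong periodic point condition.
\end{theorem}

\begin{proof}
Suppose that $f$ has a section $g$, of some radius $r \geq 1$, and stretch the tiles using this $r$. For $y \in Y$ with tiles $\tau_i = (u_i,w_i,u_{i+1})$, write $g(\hat y) = \cdots z_{-1} . z_0 z_1 \cdots$ with $|z_i| = |\hat\tau_i|$. By Lemma~\ref{lem:Stretch}, the local rule of $g$ computes $z_i$ from $u_i^r \hat\tau_i u_{i+1}^r$. So $z_i = z(\tau_i)$ depends only on the tile $\tau_i$, and not on $y$ or $i$. For each $\tau = (u,w,v) \in T$ we have $f(z(\tau)) = \hat\tau \equiv w$, so \eqref{eq:Shrink} gives a word $\Phi(\tau) \sim_X z(\tau)$ with $f(\Phi(\tau)) = w$. Applying \eqref{eq:Replace} to the points $g(\hat y) \in X$ shows that $\Phi$ is a lift.

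Thus $f$ is split epic if and only if it has a section of radius $3D$, and $D$ is computable. There are finitely many block maps $\phi : Y \to S^\Z$ of this radius. For each of them, $f \circ \phi = \ID_Y$ can be checked on the local rule, and $\phi(Y) \subset X$ is an inclusion between effectively given regular languages. This proves decidability.

A section $g$ always yields the strong periodic point condition: take $G(u) = g(\INF u . u \INF)_{[0,|u|)}$, and use $g(\INF u . w v \INF)$ as the preimage \eqref{eq:SPP}.

Conversely, let $X$ be an edge shift, and let $G$ witness the strong $K$-periodic point condition. Each $G(u)$ is a cycle with $f(G(u)) = u$; let $\nu(u)$ be its initial vertex. By Lemma~\ref{lem:Stretch}, $\nu$ is defined on all labels of tiles in $T$. It suffices to find, for each $\tau = (u,w,v) \in T$, a path $\Phi(\tau)$ from $\nu(u)$ to $\nu(v)$ with image $w$. Indeed, consecutive tiles share a label, so these paths concatenate and $\Phi$ is a lift.

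If $\tau$ is periodic with $w = u^t$, take $\Phi(\tau) = G(u)^t$. Otherwise $u^m w v^m \equiv w$ for arbitrarily large $m$, and since $w \in \B(Y)$, we get $\INF u . w v \INF \in Y$. For a large enough such $m$, the coordinates $[-m|u|, |w| + m|v|)$ of the preimage \eqref{eq:SPP} carry a path $z$ from $\nu(u)$ to $\nu(v)$ with $f(z) = u^m w v^m \equiv w$. By \eqref{eq:Shrink}, there is a word $\Phi(\tau) \sim_X z$ with image $w$. As $G(u) z G(v)$ is a path, so is $G(u) \Phi(\tau) G(v)$, and hence $\Phi(\tau)$ is a path from $\nu(u)$ to $\nu(v)$.
\end{proof}

The proof gives the following bounds.

\begin{corollary}
Let $f : X \to Y \subset R^\Z$ be a symbol map between sofic shifts, and let $k = |\Syn(Y)| \cdot 2^{|\Syn(X)|}$. If $f$ is split epic, it has a section of radius $3 k^4 |R|^{k^4}$. If $X$ is an edge shift, the strong $k^2$-periodic point condition already implies that $f$ is split epic.
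\end{corollary}

\section{Conclusions}

Both the decidability of split epicness and its characterization for SFT domains follow from the Tiling Lemma, with no transitivity or mixing assumption on either subshift. The radius we obtain is exponential in a polynomial of $k$, whereas the bound stated in \cite{SaTo15} is doubly exponential in a Ramsey-type constant of a monoid of size $k$. We have not tried to optimize it. For a fixed $k$, the only exponential loss comes from the distance between local minima, so a more elaborate choice of markers is the natural place to look for an improvement. The results of \cite{SaTo15} on coequalizers are independent of Theorem~\ref{thm:Main}, and have not been considered here.

\begin{thebibliography}{9}

\bibitem{SaTo15}
V.~Salo, I.~T\"orm\"a, Category theory of symbolic dynamics, Theoretical Computer Science 567 (2015) 21--45. arXiv:1309.2456.

\bibitem{St85}
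H.~Straubing, Finite semigroup varieties of the form $V * D$, Journal of Pure and Applied Algebra 36 (1985) 53--94.

\bibitem{Ti87}
B.~Tilson, Categories as algebra: an essential ingredient in the theory of monoids, Journal of Pure and Applied Algebra 48 (1987) 83--198.

\bibitem{PlZe17}
T.~Place, M.~Zeitoun, Adding successor: a transfer theorem for separation and covering, arXiv:1709.10052.

\bibitem{BjBlGu10}
N.~Bj{\o}rner, A.~Blass, Y.~Gurevich, Content-dependent chunking for differential compression, the local maximum approach, Journal of Computer and System Sciences 76 (2010) 154--203.

\bibitem{Kr11}
W.~Krieger, On images of sofic systems, arXiv:1101.1750.

\bibitem{Ba19}
A.~Balliu, S.~Brandt, Y.-J.~Chang, D.~Olivetti, M.~Rabie, J.~Suomela, The distributed complexity of locally checkable problems on paths is decidable, arXiv:1811.01672.

\bibitem{Sa22}
V.~Salo, On von Neumann regularity of cellular automata, arXiv:2209.13373.

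\bibitem{LiMa95}
D.~Lind, B.~Marcus, An Introduction to Symbolic Dynamics and Coding, Cambridge University Press, Cambridge, 1995.

\end{thebibliography}

\end{document}
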